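\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\tM}{\widetilde M}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A short proof of the logarithmic Strichartz estimates]
{A short proof of the logarithmic Strichartz estimates on compact manifolds with nonpositive sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Sogge proved that, on a compact manifold with nonpositive sectional curvatures, solutions of the Schr\"odinger equation with frequency $\la$ satisfy all the admissible Strichartz estimates without loss for times up to $\la^{-1}\log\la$. We give a short proof of this theorem, including the endpoint, which needs neither a bilinear restriction theorem nor microlocal cutoffs. We show that the Euclidean dispersive estimate persists up to this time when it is measured in space-time norms. The interactions between different deck transformations are controlled by integration by parts and an elementary count of right angles.
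\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a short and elementary proof of the Strichartz estimates of Huang and Sogge \cite{HS} for compact manifolds of nonpositive curvature.

We begin with what is true in every geometry. Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $d\ge2$. Put $P=\sqrt{-\Delta}$, and let $u=e^{-it\Delta}f$ be the solution of $i\partial_tu=\Delta u$ with initial data $f$. A pair $(p,q)$ is \emph{admissible} if
\begin{equation}\label{adm}
\sigma(q):=d\bigl(\tfrac12-\tfrac1q\bigr)=\tfrac2p,\qquad 2\le p<\infty,\qquad q<\infty .
\end{equation}
For these pairs Burq, G\'erard and Tzvetkov \cite{BGT} proved that
\[
\|u\|_{L^p_tL^q_x([0,1]\times M)}\lesssim\|(I+P)^{1/p}f\|_{L^2(M)} .
\]
At the endpoint $p=2$ this is sharp on the sphere. Nonpositive curvature gives a logarithmic gain.

\begin{theorem}[Huang and Sogge \cite{HS}]\label{main}
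Suppose that the sectional curvatures of $M$ are nonpositive. Then, for every admissible pair $(p,q)$,
\begin{equation}\label{mainest}
\|u\|_{L^p_tL^q_x([0,1]\times M)}\lesssim\bigl\|(I+P)^{1/p}(\log(2I+P))^{-1/p}f\bigr\|_{L^2(M)} .
\end{equation}
\end{theorem}

Both results come from dyadic estimates on short intervals. Fix a real $\beta\in C_0^\infty((1/2,2))$ with $\sum_{k\in\mathbb Z}\beta(2^{-k}s)=1$ for $s>0$. It is shown in \cite{BGT} that, on any $M$ and for admissible $(p,q)$,
\begin{equation}\label{bgt}
\|e^{-it\Delta}\beta(P/\la)f\|_{L^p_tL^q_x([0,\la^{-1}]\times M)}\lesssim\|f\|_2,\qquad\la\ge1 .
\end{equation}
Under the hypothesis of Theorem~\ref{main} we shall prove, as in \cite{HS}, that
\begin{equation}\label{dyadic}
\|e^{-it\Delta}\beta(P/\la)f\|_{L^p_tL^q_x([0,\la^{-1}\log\la]\times M)}\lesssim\|f\|_2,\qquad\la\gg1 .
\end{equation}
Since $e^{-it\Delta}$ is unitary, adding up $O(\la/\log\la)$ translates of \eqref{dyadic} gives the bound $(\la/\log\la)^{1/p}$ on $[0,1]$. The Littlewood--Paley inequality $\|h\|_q\lesssim\|h\|_2+(\sum_{k\ge1}\|\beta(2^{-k}P)h\|_q^2)^{1/2}$, valid for $2\le q<\infty$ (see \cite{BGT}), and Minkowski's inequality in $t$ then give \eqref{mainest}. Bounded frequencies are covered by \eqref{bgt}.

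The proof of \eqref{dyadic} in \cite{HS} builds on the work of Blair, Huang and Sogge \cite{BHS}. It combines a height decomposition, pseudodifferential cutoffs to thin tubes, microlocalized kernel bounds, and Whitney decompositions, which have to be iterated when $d=2,3$. Its deepest ingredient is Lee's bilinear oscillatory integral theorem \cite{Lee}. The same method underlies the extension to manifolds of bounded geometry in \cite{HSTZ} and the inhomogeneous estimates of Huang and Quinn \cite{HQ}. Lee's theorem also enters the recent spectral projection bounds of Zhang \cite{Zhang}. On tori one can reach much longer intervals than in \eqref{dyadic}; see \cite{BD,HK,Quinn}.

We use none of this machinery, and our argument is the same in all dimensions. Apart from \eqref{bgt}, Littlewood--Paley theory and textbook facts, the only result we quote is the Hadamard parametrix with B\'erard's bounds, stated in \S\ref{sec:kernel}. The propagator on $M$ is a sum over the fundamental group of waves on the universal cover. The largest of these waves satisfies the Euclidean dispersive estimate, so it is enough to gain a small power of $\la$ for the product of two different ones. This gain has two sources. First, a wave whose $L^4$ norm is nearly as large as the dispersive estimate permits must concentrate on a few small cubes at each time. Second, two waves with different velocities can occupy the same small cube only briefly.

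Several of the ideas are borrowed. The lift to the universal cover goes back to B\'erard \cite{Berard}, and Burq, Guillarmou and Hassell \cite{BGH} used it for Strichartz estimates on logarithmic time scales. The strategy of keeping a diagonal term and gaining a power on the transversal products is that of \cite{BS,BHS,HS}. We apply it to deck transformations, through the simplest form of an inequality of Bourgain and Guth \cite{BG}. The endpoint summation is that of Keel and Tao \cite{KT}. Lemma~\ref{spread} is a very weak relative of decoupling \cite{BD}, suggested by the elementary $L^2$ bilinear estimates in \cite{TVV}. The link between $L^4$ norms, rectangles and right angles is well known \cite{PS,BD,HK}. Lemma~\ref{cross} is a bilinear Kakeya bound, written as a two-particle estimate in the spirit of \cite{PV}. We have not found Propositions~\ref{disp} and~\ref{bil} in the literature.

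Section 2 reduces \eqref{dyadic} to one bilinear $L^2$ estimate, and Section 3 proves that estimate.

\section{Main arguments}

From now on $M$ has nonpositive curvature, $\la$ is large, and $T$ is the integer part of $c_0\log\la$. The small constant $c_0>0$ will be chosen last. We write
\[
A\lessapprox B\quad\text{if}\quad A\le Ce^{CT}B,
\]
where $C$, like the constants implicit in $\lesssim$, is independent of $\la$, $T$ and $c_0$. Only finitely many such factors will occur, and by decreasing $c_0$ we can make them smaller than any given positive power of $\la$.

Set
\[
Sf(t,x)=e^{-it\la^{-1}\Delta}\beta(P/\la)f(x),\qquad 0\le t\le T,
\]
and let $S_nf=\one_{I_n}(t)Sf$, where $I_n=[n,n+1]$ and $0\le n<T$. After rescaling time, \eqref{bgt} says that
\begin{equation}\label{local}
\|S_n\|_{L^2\to L^p_tL^q_x}\lesssim\la^{1/p}
\end{equation}
for admissible $(p,q)$. Likewise \eqref{dyadic} follows by adding up $O(1/c_0)$ translates of the next estimate.

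\begin{proposition}\label{mainprop}
If $(p,q)$ is admissible and $c_0$ is small enough, then $\|S\|_{L^2\to L^p_tL^q_x}\lesssim\la^{1/p}$.
\end{proposition}

We shall deduce this from a space-time dispersive estimate.

\begin{proposition}\label{disp}
If $2\le q<\infty$ and $c_0=c_0(M,q)$ is small enough, then
\begin{equation}\label{dispest}
\|S_nS_m^*\|_{L^{q'}_{t,x}\to L^q_{t,x}}\lesssim\Bigl(\frac{\la}{|n-m|}\Bigr)^{\sigma(q)},\qquad|n-m|\ge2 .
\end{equation}
\end{proposition}

The integration in time is essential. At a fixed time there is no decay in $|n-m|$, as one sees by testing on the kernel of $\beta(P/\la)$ and using conservation of the $L^2$ norm.

\subsection{Proof of Proposition \ref{mainprop}}

In this subsection only, we multiply the volume measure by $\la^{d/2}$. This removes the powers of $\la$ from \eqref{local}, \eqref{dispest} and the desired conclusion. We must then bound $SS^*=\sum_{n,m}S_nS_m^*$ from $L^{p'}_tL^{q'}_x$ to $L^p_tL^q_x$, uniformly in $\la$.

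Suppose first that $2<p\le q$. By \eqref{local}, \eqref{dispest} and H\"older's inequality in time, $S_nS_m^*$ has norm $O((1+|n-m|)^{-2/p})$ between these spaces. The discrete Hardy--Littlewood--Sobolev inequality sums these bounds. This includes the case $p=q=q_c:=2(d+2)/d$. The pairs with $p>q$ follow from that case by interpolation with the trivial $L^2\to L^\infty_tL^2_x$ bound.

There remains the endpoint $p=2$, $q=2d/(d-2)$, $d\ge3$, for which we follow \cite{KT}. The terms with $|n-m|\le1$ are bounded by \eqref{local}. We group the others into the forms
\[
B_j(F,G)=\sum_{2^j\le|n-m|<2^{j+1}}\langle S_m^*F,S_n^*G\rangle,\qquad j\ge1,
\]
and claim that
\begin{equation}\label{offdiag}
|B_j(F,G)|\lesssim2^{j(1-\frac{\sigma(a)+\sigma(b)}2)}\|F\|_{L^2_tL^{a'}_x}\|G\|_{L^2_tL^{b'}_x}
\end{equation}
for all $(a,b)$ near $(q,q)$. For $(a,b)=(8,8)$ this follows from \eqref{dispest} and the inequalities of H\"older and Young. For $(a,b)=(q_c,2)$, fix $n$. The relevant $I_m$ lie in an interval $I_n^*$ of length $O(2^j)$ about $n$, so the case $p=q_c$ and H\"older's inequality give
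\[
\Bigl|\sum_m\langle S_m^*F,S_n^*G\rangle\Bigr|\lesssim2^{j(\frac12-\frac1{q_c})}\|F\|_{L^2_tL^{q_c'}_x(I_n^*\times M)}\|G\|_{L^2(I_n\times M)} .
\]
Summing in $n$ by the Cauchy--Schwarz inequality costs $2^{j/2}$, and this gives \eqref{offdiag}. The case $(2,q_c)$ is symmetric. Since $\sigma(q_c)/2<1=\sigma(q)<\sigma(8)$, the point $(1/q,1/q)$ is interior to the triangle spanned by these three values of $(1/a,1/b)$. The claim follows by interpolation.

Let $F^*_t$ be the decreasing rearrangement of $|F(t,\cdot)|$. For $k\in\mathbb Z$, let $F_k$ be the part of $F$ where $F_t^*(2^{k+1})<|F|\le F_t^*(2^k)$, and put $f_k(t)=2^{k/q'}F_t^*(2^k)$. Then
\[
\|F_k(t)\|_{a'}\lesssim2^{k(\frac1q-\frac1a)}f_k(t),\qquad\sum_k\|f_k\|_2^2\lesssim\|F\|^2_{L^2_tL^{q'}_x},
\]
the latter because $q'\le2$. Define $G_l$ and $g_l$ in the same way. By \eqref{offdiag},
\[
|B_j(F_k,G_l)|\lesssim2^{(k-\frac{jd}2)(\frac1q-\frac1a)+(l-\frac{jd}2)(\frac1q-\frac1b)}\|f_k\|_2\|g_l\|_2 .
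\]
Choosing $a$ and $b$ on the appropriate sides of $q$ makes the first factor equal to $2^{-c(|k-jd/2|+|l-jd/2|)}$ with a fixed $c>0$. We sum in $j$ and then use Young's inequality in $k,l$. The result is $\sum_j|B_j(F,G)|\lesssim\|F\|_{L^2_tL^{q'}_x}\|G\|_{L^2_tL^{q'}_x}$, as required. \qed

\subsection{Lifting to the universal cover}

Let $\pi:\tM\to M$ be the universal cover, $\Gamma$ its group of deck transformations, $\rho$ its distance function, and $\widetilde P$ the square root of minus its Laplacian. By the Cartan--Hadamard theorem each $\exp_x$ is a diffeomorphism, and we call its inverse $\log_x$. We have
\begin{equation}\label{grad}
\rho(x,y)=|\log_xy|,\qquad\nabla_x\rho^2(x,y)=-2\log_xy ,
\end{equation}
and Rauch's comparison theorem gives
\begin{equation}\label{rauch}
|v-w|\le\rho(\exp_xv,\exp_xw)\lessapprox|v-w|,\qquad|v|,|w|\lesssim T .
\end{equation}
Each derivative of the geodesic flow grows at most exponentially. Hence, by \eqref{grad} and the first inequality in \eqref{rauch}, $|\nabla_x^k\rho^2|\lessapprox1$ for every $k$ when $\rho\lesssim T$.

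We need the following standard description of the propagator, which is proved in \S\ref{sec:kernel}.

\begin{lemma}\label{kernel}
For $\frac12\le t\le T+1$ there is an even function $\varphi_t=O(1)$ such that
\begin{equation}\label{mult}
\varphi_t(\omega)=e^{it\omega^2/\la}+O(\la^{-N})\quad\text{for }\la/2\le\omega\le2\la\text{ and every }N,
\end{equation}
and such that $V_t=\varphi_t(\widetilde P)$ has these properties. Its kernel is symmetric, vanishes for $\rho(x,y)>5t$, and satisfies
\begin{equation}\label{poisson}
\varphi_t(P)(\pi x,\pi y)=\sum_{\gamma\in\Gamma}V_t(\gamma x,y).
\end{equation}
Moreover, if $c_0$ is small enough,
\begin{equation}\label{osc}
V_t(x,y)=(\la/t)^{d/2}e^{-i\la\rho^2(x,y)/4t}a(t,x,y),
\end{equation}
where $|a|\lesssim1$ and $|\nabla_{t,x}^ka|\lessapprox1$ for every $k$.
\end{lemma}

Interpolating between the resulting $L^2\to L^2$ and $L^1\to L^\infty$ bounds, we get
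\begin{equation}\label{cover}
\|V_t\|_{L^{q'}(\tM)\to L^q(\tM)}\lesssim(\la/t)^{\sigma(q)},\qquad2\le q\le\infty .
\end{equation}

Fix $0<\ell\le1$ such that $\rho(y,\gamma y)\ge20\ell$ for all $y\in\tM$ and $\gamma\ne\mathrm{Id}$. In normal coordinates about some point of $\tM$, fix a cube $D$ with integer vertices that contains a fundamental domain $D_0$. Given intervals $I,J$ with
\[
|I|\le1,\qquad|J|\le\ell,\qquad I-J\subset[1,T],
\]
we put
\[
\V F(t)=\int_JV_{t-s}F(s)\,ds,\qquad t\in I .
\]
By \eqref{cover},
\begin{equation}\label{trivial}
\|\V F(t)\|_{L^q(\tM)}\lesssim\Bigl(\frac{\la}{\operatorname{dist}(I,J)}\Bigr)^{\sigma(q)}\|F\|_{L^{q'}_{t,x}},\qquad t\in I,\quad 2\le q\le\infty .
\end{equation}
The main step is that, for the product of two waves with separated sources, this can be improved by a power of $\la$.

\begin{proposition}\label{bil}
There is $\kappa=\kappa(d)>0$ with the following property. Let $\Omega_1,\Omega_2\subset\tM$ be balls of radius $\ell$ whose centers are at distance at least $20\ell$. If $F_j$ is supported in $J\times\Omega_j$, then
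\begin{equation}\label{bilest}
\|\V F_1\cdot\V F_2\|_{L^2(I\times D)}\lessapprox\la^{\frac d2-\kappa}\|F_1\|_{4/3}\|F_2\|_{4/3}.
\end{equation}
\end{proposition}

We prove this in Section 3, and first show how it completes the argument.

\subsection{Proof of Proposition \ref{disp}}

The case $q=2$ is trivial, so by interpolation we may assume $q\ge4$. By taking adjoints we may assume $n\ge m+2$. Put $I=I_n$. By \eqref{mult} and Sobolev's inequality,
\[
S_nS_m^*F(t)=\beta^2(P/\la)\int_{I_m}\varphi_{t-s}(P)F(s)\,ds,\qquad t\in I,
\]
up to an operator with kernel $O(\la^{-N})$. We may drop $\beta^2(P/\la)$, which is uniformly bounded on $L^q(M)$ (see \cite{BGT}).

After splitting $F$ into $O(1)$ pieces, we may regard it as a function on $J\times\Omega$, where $J\subset I_m$ has length at most $\ell$ and $\Omega\subset\tM$ is a fixed ball of radius $\ell$. By \eqref{poisson}, we must then estimate in $L^q(I\times D_0)$ the sum of the functions
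\[
u_\gamma(t,x)=\V F(t,\gamma x)=\V(F\circ\gamma)(t,x),\qquad\gamma\in\Gamma .
\]
The number of nonzero terms is $\lessapprox1$, since the volume of balls in $\tM$ grows at most exponentially. Comparing each term with the largest one gives
\begin{equation}\label{pointwise}
\Bigl|\sum_\gamma u_\gamma\Bigr|\le\max_\gamma|u_\gamma|+\sum_{\gamma\ne\gamma'}|u_\gamma u_{\gamma'}|^{1/2}.
\end{equation}

The sets $\gamma D_0$ tile $\tM$, so \eqref{trivial} gives
\[
\bigl\|\max_\gamma|u_\gamma|\bigr\|_{L^q(I\times D_0)}\le\|\V F\|_{L^q(I\times\tM)}\lesssim\Bigl(\frac\la{n-m}\Bigr)^{\sigma(q)}\|F\|_{q'} .
\]
If $\gamma\ne\gamma'$, the balls $\gamma^{-1}\Omega$ and $\gamma'^{-1}\Omega$ satisfy the hypothesis of Proposition~\ref{bil}. We interpolate \eqref{bilest} with the bound
\begin{equation}\label{sup}
\|\V F_1\cdot\V F_2\|_\infty\lesssim\la^d\|F_1\|_1\|F_2\|_1,
\end{equation}
which follows from \eqref{trivial}, and obtain
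\[
\bigl\||u_\gamma u_{\gamma'}|^{1/2}\bigr\|_{L^q(I\times D_0)}\lessapprox\la^{\sigma(q)-2\kappa/q}\|F\|_{q'} .
\]
The whole last sum in \eqref{pointwise} therefore obeys the same bound. Finally, we choose $c_0$ so small that the factor $Ce^{CT}$ here is at most $\la^{2\kappa/q}T^{-\sigma(q)}$. This proves \eqref{dispest}. \qed

\subsection{Proof of Lemma \ref{kernel}}\label{sec:kernel}

Take $b\in C_0^\infty((0,25))$ equal to one near $[1,16]$, and set
\[
k_t(\tau)=\Bigl(\frac{i\la}{4\pi t}\Bigr)^{1/2}e^{-i\la\tau^2/4t}\,b(\tau^2/t^2),\qquad\varphi_t(\omega)=\int_\R k_t(\tau)\cos(\tau\omega)\,d\tau .
\]
Van der Corput's lemma gives $\varphi_t=O(1)$. Without the factor $b$, the integral would equal $e^{it\omega^2/\la}$. For $\la/2\le\omega\le2\la$ this factor equals one near the critical points $\tau=\pm2t\omega/\la$, so \eqref{mult} follows by integration by parts. The symmetry, the support property and \eqref{poisson} are inherited from $\cos(\tau\widetilde P)$, by finite propagation speed and uniqueness for the wave equation.

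For \eqref{osc} we use the Hadamard parametrix in the following form; see \cite{Berard}, \cite[\S\S2.4, 3.6]{Sogge}, and, for the bounds on derivatives, \cite[\S3 and Appendix B]{Keeler}. Let $\chi_+^\alpha(w)=w_+^\alpha/\Gamma(\alpha+1)$, continued analytically in $\alpha$. For $\tau\ne0$,
\begin{equation}\label{hadamard}
\cos(\tau\widetilde P)(x,y)=\sum_{\nu=0}^Nw_\nu(x,y)\,|\tau|\,\chi_+^{\nu-\frac{d+1}2}\bigl(\tau^2-\rho^2(x,y)\bigr)+R_N(\tau,x,y).
\end{equation}
The $w_\nu$ are smooth, and each of their derivatives is $O(e^{C\rho})$. Given $k$, if $N$ is large enough then $R_N$ is $C^k$ in $(\tau,x)$, with derivatives up to that order of size $O(e^{C|\tau|})$. Finally, $w_0$ is a constant multiple of $|\det d\exp_y|^{-1/2}$, evaluated at $\log_yx$. It is therefore bounded, by \eqref{rauch}.

We integrate \eqref{hadamard} against $k_t$. With $\alpha=\nu-\frac{d+1}2$ and $\tau^2=\rho^2+t^2w$, the $\nu$th term becomes
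\[
w_\nu(x,y)\Bigl(\frac{i\la}{4\pi t}\Bigr)^{1/2}e^{-i\la\rho^2/4t}\,t^{2\alpha+2}\int e^{-i\la tw/4}\,b(\rho^2/t^2+w)\,\chi_+^\alpha(w)\,dw .
\]
The Fourier transform of a smooth compactly supported multiple of $\chi_+^\alpha$ is a symbol of order $-\alpha-1$. So this term equals
\[
(\la/t)^{\frac d2-\nu}e^{-i\la\rho^2/4t}\,w_\nu(x,y)\,s_\nu(\la t,\rho^2/t^2),
\]
where all the derivatives $(h\partial_h)^j\partial_z^ks_\nu(h,z)$ are bounded for $h\ge1$ and $0\le z\le25$.

The phase of $k_t$ has derivative of size $\gtrsim\la$ on the support of $k_t$. Thus, for $N$ large, integration by parts shows that $\int k_tR_N\,d\tau$ and any given number of its $(t,x)$-derivatives are $\lessapprox\la^{-N'}$, with $N'$ as large as we please. This term can be absorbed into $a$. We conclude that $|\nabla^k_{t,x}a|\lessapprox1$ and $|a-w_0s_0|\lessapprox\la^{-1}$. The latter gives $|a|\lesssim1$ for small $c_0$. \qed

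\section{Proof of Proposition \ref{bil}}

Let $1/r$ be the integer part of $\la^{1/6}$, and put $\e=5^{-d}$. We divide $D$ into cubes $Q$ of side $r$. The proof rests on two lemmas. The first improves \eqref{cover}, on average in time, for data that are spread over many cubes.

\begin{lemma}\label{spread}
If $g$ is supported in $D$, then
\begin{equation}\label{spreadest}
\|V_tg\|_{L^4([1,T]\times\tM)}\lessapprox\la^{d/4}\|g\|_{4/3}^{1-\e}\Bigl(\sum_Q\|g\|_{L^{4/3}(Q)}^4\Bigr)^{\e/4}.
\end{equation}
\end{lemma}

The second says that waves coming from $\Omega_1$ and $\Omega_2$ seldom occupy the same cube.

\begin{lemma}\label{cross}
If $s_j\in J$ and $g_j$ is supported in $\Omega_j$, $j=1,2$, then
\begin{equation}\label{crossest}
\int_I\sum_Q\|V_{t-s_1}g_1\|_{L^2(Q)}^2\|V_{t-s_2}g_2\|_{L^2(Q)}^2\,dt\lessapprox r\,\|g_1\|_2^2\|g_2\|_2^2 .
\end{equation}
\end{lemma}

Assuming these for the moment, we prove \eqref{bilest}. Normalize so that $\|F_j\|_{4/3}=\la^{-d/4}$, and write $u_j=\V F_j$. By \eqref{trivial}, $\|u_j(t)\|_4\lesssim1$ for $t\in I$. Call $Q$ \emph{heavy} at time $t$ if $\int_Q|u_1(t)|^4>r^{1/2}$, and \emph{light} otherwise. At each time there are $O(r^{-1/2})$ heavy cubes.

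Fix $t$, let $L$ be the union of the light cubes, and put $g=\one_L|u_1(t)|^2\overline{u_1(t)}$. Then $\|g\|_{4/3}\lesssim1$, and
\[
\sum_Q\|g\|^4_{L^{4/3}(Q)}=\sum_{Q\text{ light}}\Bigl(\int_Q|u_1(t)|^4\Bigr)^3\lesssim r .
\]
By the symmetry of the kernel, H\"older's inequality and Lemma~\ref{spread},
\[
\int_L|u_1(t)|^4=\int_J\int F_1(s,y)\,V_{t-s}g(y)\,dy\,ds\lessapprox r^{\e/4}.
\]
Hence $\|u_1(t)u_2(t)\|_{L^2(L)}\lessapprox r^{\e/16}$ for every $t\in I$.

Now let $E$ be the set of $(t,x)\in I\times D$ such that $x$ lies in a cube that is heavy at time $t$. We keep $E$ fixed, and take arbitrary $G_j$ supported in $J\times\Omega_j$. By the Cauchy--Schwarz inequality, the bound on the number of heavy cubes, and Lemma~\ref{cross},
\[
\|\V G_1\cdot\V G_2\|_{L^1(E)}\lessapprox r^{-1/4}r^{1/2}\int_J\int_J\|G_1(s_1)\|_2\|G_2(s_2)\|_2\,ds_1ds_2\le r^{1/4}\|G_1\|_2\|G_2\|_2 .
\]
Interpolating halfway with \eqref{sup} and then taking $G_j=F_j$ gives
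\[
\|u_1u_2\|_{L^2(E)}\lessapprox r^{1/8}\la^{d/2}\|F_1\|_{4/3}\|F_2\|_{4/3}=r^{1/8}.
\]
Together, the two bounds give \eqref{bilest} with $\kappa=\e/96$.

It remains to prove the lemmas. Call a quantity \emph{negligible} if it is $\lessapprox\la^{-N}$ for every $N$; we shall only need one $N$, depending on $d$. Both proofs use the fact that $\int e^{i\la\Phi}A$ is negligible if, on the support of $A$,
\begin{equation}\label{nonstat}
|\nabla\Phi|\ge r^2,\qquad|\nabla^k\Phi|\lessapprox1\ \ (k\ge1),\qquad|\nabla^kA|\lessapprox r^{-2k}\ \ (k\ge0),
\end{equation}
and this support has measure $\lessapprox1$. Indeed, each integration by parts gains $(\la r^4)^{-1}\lesssim\la^{-1/3}$.

\begin{proof}[Proof of Lemma \ref{cross}]
Let $\zeta_j$ be a bump function that equals one on $\Omega_j$ and is supported in the concentric ball of radius $2\ell$. Put $W_j(t)g=V_{t-s_j}(\zeta_jg)$, and consider the operators
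\[
\Pi(t)=\one_Z\,\bigl(W_1(t)\otimes W_2(t)\bigr),\qquad Z=\bigcup_QQ\times Q,
\]
which are uniformly bounded on $L^2(\tM\times\tM)$. The left side of \eqref{crossest} is $\int_I\|\Pi(t)(g_1\otimes g_2)\|_2^2\,dt$. By duality and Schur's test in $t$, it suffices to show that $\Pi(t)\Pi(t')^*$ has negligible kernel unless $|t-t'|\lessapprox r$.

At points $(x_1,x_2),(x_1',x_2')\in Z$, this kernel is the product of the two integrals
\[
\int V_{t-s_j}(x_j,y)\overline{V_{t'-s_j}(x_j',y)}\,\zeta_j^2(y)\,dy,\qquad j=1,2,
\]
each of which is $O(\la^d)$. We use \eqref{osc}, \eqref{grad}, \eqref{nonstat} and the symmetry of the kernels. They show that the product is negligible unless, for both $j$, there is a point $y_j$ in the support of the integrand with
\[
\Bigl|\frac{\log_{y_j}x_j}{t-s_j}-\frac{\log_{y_j}x_j'}{t'-s_j}\Bigr|\lesssim r .
\]
By \eqref{rauch} and the definition of $Z$, this remains true when $x_j,x_j'$ are replaced by $x_1,x_1'$.

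Let $c_j$ be the geodesic with $c_j(s_j)=y_j$ and $c_j(t)=x_1$. Its speed is at most $5+O(r)\le6$, and by \eqref{rauch} it satisfies $\rho(c_j(t'),x_1')\lessapprox r$. Thus $c_1$ and $c_2$ meet at time $t$ and nearly meet at time $t'$. On the other hand, they start far apart:
\[
\rho(c_1(s_1),c_2(s_1))\ge\rho(y_1,y_2)-6|s_1-s_2|\ge16\ell-6\ell=10\ell .
\]
Put $v=\dot c_1(t)-\dot c_2(t)$. Applying \eqref{rauch} at the point $x_1$ twice, we get
\[
10\ell\lessapprox|v|\qquad\text{and}\qquad|t-t'|\,|v|\le\rho(c_1(t'),c_2(t'))\lessapprox r .
\]
Hence $|t-t'|\lessapprox r$.
\end{proof}

For Lemma~\ref{spread} we need to know that a measure which does not concentrate on small balls can be cut into pieces containing few right angles. Let $\mu$ be a measure on a finite set $X\subset\R^d$, with point masses $\mu_a$, and let $\delta>0$. For $Y\subset X$ put
\[
R(Y)=\sum_{\substack{a,b,c\in Y\\|(a-b)\cdot(c-b)|\le\delta^2}}\mu_a\mu_b\mu_c .
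\]

\begin{lemma}\label{angles}
Let $\mu_*$ be the largest mass of a closed ball of radius $4^d\delta$. There is a partition of $X$ into sets $X_i$ such that
\[
\Bigl(\sum_iR(X_i)^{1/4}\Bigr)^4\le3^5\,\mu(X)^{3(1-\e)}\mu_*^{3\e}.
\]
\end{lemma}

\begin{proof}
We may assume $\mu(X)=1$. Put $\delta_j=4^{d-j}\delta$. Call $Y\subset X$ \emph{$j$-flat} if it lies within $\delta_j$ of an affine subspace of dimension $j$. Let $A_j$ be the least number such that every $j$-flat set has a partition $\{Y_i\}$ with $\sum_iR(Y_i)^{1/4}\le A_j$. Then $0<A_0\le\mu_*^{3/4}$, and $X$ is $d$-flat. So it suffices to show that $A_j\le3A_{j-1}^{1/5}$ for $1\le j\le d$.

Let $Y$ lie within $\delta_j$ of a $j$-dimensional affine subspace $H$, and let $\eta>0$. We remove from $Y$, one after another, $(j-1)$-flat subsets of mass greater than $\eta$. After at most $1/\eta$ steps we reach a set $Y'$ that has no such subset. We claim that $R(Y')\le2\eta$.

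For fixed $b$, the points $a\in Y'$ with $|a-b|\le\delta_{j-1}$ form a $(j-1)$-flat set. These pairs therefore contribute at most $\eta$ to $R(Y')$. Now fix $a,b\in Y'$ with $|a-b|>\delta_{j-1}=4\delta_j$, and let $c\in Y'$ satisfy $|(a-b)\cdot(c-b)|\le\delta^2$. The orthogonal projections $\bar a,\bar b,\bar c$ of these points onto $H$ satisfy
\[
|\bar a-\bar b|>2\delta_j,\qquad|(\bar a-\bar b)\cdot(\bar c-\bar b)|\le\delta^2+4\delta_j^2\le5\delta_j^2 .
\]
Hence $c$ lies within $\frac52\delta_j+\delta_j<\delta_{j-1}$ of the hyperplane of $H$ that passes through $\bar b$ and is orthogonal to $\bar a-\bar b$. So these $c$ form a $(j-1)$-flat set, and their mass is at most $\eta$. This proves the claim.

Partitioning each of the removed sets and keeping $Y'$ whole, we find that
\[
A_j\le\eta^{-1}A_{j-1}+(2\eta)^{1/4}.
\]
The choice $\eta=A_{j-1}^{4/5}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{spread}]
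Assume $\|g\|_{4/3}=1$. Divide each $Q$ into cubes $\theta$ of side $r^2$, with centers $y_\theta$, and put $w_\theta=V_t(\one_\theta g)$. Take $\chi\in C_0^\infty((\frac12,T+1))$ nonnegative, equal to one on $[1,T]$, and with bounded derivatives. Take also a partition of unity $\{\psi_z\}$ on $\tM$, indexed by a maximal $\frac12r^2$-separated set of points $z$, such that $\psi_z\ge0$ is supported within $r^2$ of $z$ and $|\nabla^k\psi_z|\lesssim r^{-2k}$. Only points $z$ within $O(T)$ of $D$ matter, and their number is $\lessapprox r^{-2d}$. Write $\|\cdot\|_z$ for the $L^4$ norm with weight $\chi(t)\psi_z(x)$.

Fix $z$. We identify $\theta$ with the point $\xi_\theta=\log_zy_\theta$ of the Euclidean space $T_z\tM$, and give it the mass $\mu_\theta=\|w_\theta\|_z^{4/3}$. For any set $Y$ of these cubes, $\|\sum_{\theta\in Y}w_\theta\|_z^4$ is a sum of terms
\begin{equation}\label{quad}
\iint\chi\psi_z\,w_{\theta_1}\overline{w_{\theta_2}}\,w_{\theta_3}\overline{w_{\theta_4}}\,dx\,dt .
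\end{equation}
We insert \eqref{osc} and integrate first in $(t,x)$. The phase is $-\la\Psi/4t$, where
\[
\Psi=\rho^2(x,y_1)-\rho^2(x,y_2)+\rho^2(x,y_3)-\rho^2(x,y_4),\qquad y_i\in\theta_i .
\]
Replacing $x$ by $z$ and $y_i$ by $y_{\theta_i}$ changes $\Psi$ and $|\nabla_x\Psi|$ by $\lessapprox r^2$. Write $\xi_i=\xi_{\theta_i}$. By \eqref{grad} and \eqref{nonstat}, the term \eqref{quad} is negligible unless
\begin{equation}\label{rect}
|\xi_1-\xi_2+\xi_3-\xi_4|+\bigl||\xi_1|^2-|\xi_2|^2+|\xi_3|^2-|\xi_4|^2\bigr|\lessapprox r^2 .
\end{equation}

Condition \eqref{rect} says that the $\xi_i$ are nearly the vertices of a rectangle. Indeed, $|\xi_i|\lesssim T$ and
\[
|\xi_1-\xi_2+\xi_3|^2=|\xi_1|^2-|\xi_2|^2+|\xi_3|^2+2(\xi_1-\xi_2)\cdot(\xi_3-\xi_2).
\]
So \eqref{rect} implies that $|(\xi_1-\xi_2)\cdot(\xi_3-\xi_2)|\le\delta^2$, where $\delta=Ce^{CT}r$ for a suitable $C$. The same holds after any cyclic permutation of the indices. Also, by \eqref{rect} and \eqref{rauch}, any three of the $\theta_i$ leave $\lessapprox1$ choices for the fourth. By H\"older's inequality and the inequality of arithmetic and geometric means, \eqref{quad} is at most
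\[
\prod_{i=1}^4\mu_{\theta_i}^{3/4}\le\frac14\sum_{i=1}^4\prod_{j\ne i}\mu_{\theta_j}
\]
in absolute value. We conclude that, for every $Y$,
\begin{equation}\label{triples}
\Bigl\|\sum_{\theta\in Y}w_\theta\Bigr\|_z^4\lessapprox R(Y)+\la^{-N}.
\end{equation}

If $A$ is a union of cubes $\theta$, let $\mu^z(A)=\sum_{\theta\subset A}\|w_\theta\|_z^{4/3}$. By \eqref{rauch}, the cubes $\theta$ for which $\xi_\theta$ lies in a given ball of radius $4^d\delta$ are contained in $\lessapprox1$ of the cubes $Q$. Thus $\mu_*^3\lessapprox\sum_Q\mu^z(Q)^3$. We apply \eqref{triples} to each of the $O(r^{-2d})$ sets provided by Lemma~\ref{angles}, and add the results using the triangle inequality for $\|\cdot\|_z$. This gives
\begin{equation}\label{onez}
\|V_tg\|_z^4\lessapprox\bigl(\mu^z(D)^3\bigr)^{1-\e}\Bigl(\sum_Q\mu^z(Q)^3\Bigr)^\e+\la^{-N}.
\end{equation}

It remains to sum in $z$. Minkowski's inequality in $\ell^3$ and \eqref{cover} yield
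\[
\sum_z\mu^z(A)^3\le\Bigl(\sum_{\theta\subset A}\|w_\theta\|_{L^4(\chi\,dt\,dx)}^{4/3}\Bigr)^3\lessapprox\la^d\|g\|_{L^{4/3}(A)}^4 .
\]
We use this with $A=D$ and with $A=Q$. By \eqref{onez} and H\"older's inequality,
\[
\|V_tg\|_{L^4([1,T]\times\tM)}^4\lessapprox\la^d\Bigl(\sum_Q\|g\|_{L^{4/3}(Q)}^4\Bigr)^\e+\la^{-1}.
\]
There are $O(r^{-d})$ cubes $Q$, so the sum is $\gtrsim r^{2d}$ and the last term can be dropped. This proves \eqref{spreadest}, and with it Proposition~\ref{bil} and Theorem~\ref{main}.
\end{proof}

\end{document}
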